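\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\PLoI{\mathrm{PL}_+ I}
\newcommand\Z{\mathbf{Z}}
\newcommand\Cantor{\mathfrak{C}}
\newcommand\gen[1]{\langle #1 \rangle}
\newcommand\supt{\operatorname{supt}}

\title[Interval exchanges and Thompson's groups]
{Interval exchanges as obstructions to\\ embedding into Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Hyde and Moore proved that a subgroup of $\PLoI$ containing an $F$-obstruction cannot be embedded into Thompson's group $F$.
We weaken the hypothesis and strengthen the conclusion: if finitely many elements of $G \leq \PLoI$ can be spliced together to form a minimal interval exchange, then $G$ cannot be embedded into Thompson's group $V$.
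An $F$-obstruction gives such an exchange with two intervals, so for instance Cleary's group $F_\tau$ is not a subgroup of $V$.

We also exhibit a three-generator elementary amenable subgroup of $\PLoI$ to which the new criterion applies.
It contains no copy of $F$ and no $F$-obstruction.
This disproves the converse conjectured by Hyde and Moore, as well as Brin's conjecture that all elementary amenable subgroups of $\PLoI$ embed into $F$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\PLoI$ be the group of increasing piecewise linear homeomorphisms of $I:=[0,1]$.
This paper concerns the following problem:
\emph{which features of the dynamics of a group $G \leq \PLoI$ prevent it from being isomorphic to a subgroup of one of Thompson's groups $F \leq V$?}
Hyde and Moore \cite{HM} found one such feature for $F$, an irrational rotation assembled from two elements of $G$.
They conjectured that for finitely generated groups there is no other.
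We give a more general obstruction, show that it excludes embeddings into $V$ as well, and use it to refute their conjecture.
All group actions are written on the right.

\subsection{Interval exchanges and exchange obstructions}

Suppose that $s_0 < \cdots < s_r$ are in $I$, that $g_i$ $(i<r)$ are in $\PLoI$, and that the intervals $[s_i,s_{i+1})g_i$ partition $D:=[s_0,s_r)$.
The bijection $T$ of $D$ given by
$$
yT := y g_i \qquad \textrm{for } y \in [s_i,s_{i+1})
$$
will be called an \emph{exchange}.
It is \emph{minimal} if each of its orbits is dense in $D$.
We call $(g_i \mid i<r)$ an \emph{exchange obstruction} if it defines a minimal exchange for some choice of the $s_i$.
The maps $g_i$ are not required to be affine on $[s_i,s_{i+1})$, and nothing is assumed about them elsewhere.

Here is how this relates to \cite{HM}.
If $s < sf \leq sg < sfg = sgf$, then the map which agrees with $f$ on $[s,sgf^{-1})$ and with $fg^{-1}$ on $[sgf^{-1},sg)$ is a piecewise linear homeomorphism of the circle $[s,sg)$.
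The pair $(f,g)$ is an \emph{$F$-obstruction} if this homeomorphism has irrational rotation number for some such $s$, or if the same is true of $(f^{-1},g^{-1})$.
By Denjoy's theorem, which is valid for piecewise linear maps \cite[Ch.~VI]{Herman}, the homeomorphism is then minimal.
Thus every $F$-obstruction yields an exchange obstruction with $r=2$.

The main theorem of \cite{HM} states that monomorphisms into $\PLoI$ preserve $F$-obstructions, and hence that a group containing one does not embed into $F$.
Our main result improves the second of these assertions; we make no attempt to extend the first.

\begin{thm} \label{main}
A subgroup of $\PLoI$ which contains an exchange obstruction does not embed into $V$.
In particular it does not embed into $F$.
\end{thm}

A group containing an $F$-obstruction always contains a copy of $F$ \cite[Theorem 4]{HM}.
Exchange obstructions occur in much smaller groups.

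\begin{thm} \label{example}
There is a three-generator group $G \leq \PLoI$ which contains an exchange obstruction and has a locally solvable normal subgroup with cyclic quotient.
Consequently $G$ is elementary amenable, contains neither a copy of $F$ nor an $F$-obstruction, and does not embed into $V$.
\end{thm}

\subsection{A localization theorem for embeddings into $V$}

To prove Theorem \ref{main} we must recover an action on an interval from an arbitrary embedding into $V$.
The next theorem does this.
Let $\Cantor$ denote the Cantor space $\{0,1\}^{\omega}$, on which $V$ acts.
An \emph{orbital} of a subgroup of $\PLoI$ is a component of the set of points which it moves.

\begin{thm} \label{local}
Suppose that $H \leq \PLoI$ is countable and acts minimally on one of its orbitals $J$.
Let $H$ act on $\Cantor$ through a monomorphism into $V$.
Then there are nonempty compact sets $\Phi(y) \subseteq \Cantor$ $(y \in J)$ such that:
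\begin{enumerate}
\item $\Phi(yh) = \Phi(y)h$ for all $y \in J$ and $h \in H$;
\item $\{(y,x) \mid x \in \Phi(y)\}$ is closed in $J \times \Cantor$;
\item for some $k$ and some $H$-invariant comeager $Y \subseteq J$, the sets $\Phi(y)$ $(y \in Y)$ are pairwise disjoint, have at most $k$ elements, and contain no eventually periodic sequence.
\end{enumerate}
\end{thm}

The closest earlier results are the dichotomy theorem of \cite{HM}, which treats embeddings into $\PLoI$, and the semiconjugacy theorem of Hyde, Skipper and Zaremsky \cite[Theorem B]{HSZ}, which treats embeddings into $V$.
Both produce an equivariant function rather than a relation.
Both, however, require the supports of group elements to form a base for the topology of the interval.
In $\PLoI$ this forces the group to contain $F$ by \cite{ubiquity}, so neither theorem applies to the group of Theorem \ref{example}.
Theorem \ref{local} also allows the action on $J$ to be unfaithful.

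Other recent restrictions on subgroups of $V$ come from the tree-like geometry of their orbits \cite{BDPR,HSZ,Jaspars}.
The same geometry lies behind the last step of our proof, although we use it directly and do not depend on those papers.

\subsection{Corollaries of Theorems \ref{main} and \ref{example}}

\begin{cor} \label{Vcor}
No subgroup of $\PLoI$ containing an $F$-obstruction embeds into $V$.
This applies to Cleary's group $F_\tau$, to Stein's groups $F_{p,q}$ for relatively prime $p,q>1$, and to the group $F_{2/3}$ of \cite{BHM}.
\end{cor}

\noindent
The required $F$-obstructions are constructed in \cite[\S 7]{HM} and \cite{BHM}.
Lodha \cite{Lodha} first proved that Stein's groups do not embed into $F$, and it was shown in \cite{HSZ} that $F_{2,3}$ does not embed into $V$.
The criterion used there, \cite[Theorem C]{HSZ}, needs a noncyclic group of germs at an end of the interval.
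These groups of germs are cyclic for $F_\tau$ and $F_{2/3}$.

\begin{cor} \label{false}
Each of the following statements is false.
\begin{enumerate}
\item Finitely generated subgroups of $\PLoI$ without $F$-obstructions embed into $F$.
\item Finitely generated subgroups of $\PLoI$ which do not contain $F$ embed into $F$.
\item Elementary amenable subgroups of $\PLoI$ embed into $F$.
\end{enumerate}
\end{cor}

\noindent
The first statement is \cite[Conjecture 1]{HM}.
The second is a question of Brin recorded in \cite{HM}.
It would follow from Conjecture 2 of Bleak, Brin and Moore \cite{BBM}, which is therefore also false.
The third is a conjecture of Brin recorded in \cite{BBM}.
Our example has no bearing on the Brin--Sapir conjecture that subgroups of $\PLoI$ not containing $F$ are elementary amenable.
We also leave open the natural revision of the first statement.

\begin{question}
If $G \leq \PLoI$ is finitely generated and contains no exchange obstruction, must $G$ embed into $F$?
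\end{question}

Section \ref{prelim:sec} collects notation and known facts.
Section \ref{minimal:sec} shows that an exchange obstruction generates a group satisfying the hypothesis of Theorem \ref{local}.
That theorem is proved in Section \ref{local:sec} and applied in Section \ref{main:sec} to prove Theorem \ref{main}.
The example is constructed in Section \ref{example:sec}, which can be read independently.

\section{Preliminaries}
\label{prelim:sec}

We write $g^h := h^{-1}gh$ and $[g,h] := g^{-1}h^{-1}gh$, and $K'$ denotes the commutator subgroup of $K$.
The set of points of $I$ moved by an element or subgroup $K$ of $\PLoI$ is $\supt K$, and its components are the orbitals of $K$.
A single element has finitely many orbitals.
The first three results are due to Brin and Squier.

\begin{lem}[\cite{BS85}] \label{germ}
If $K \leq \PLoI$ preserves an open interval $O$, then each element of $K'$ fixes all points of $O$ which are sufficiently close to an end of $O$.
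\end{lem}

\noindent
Indeed, the slope at an end of $O$ defines a homomorphism from $K$ to an abelian group.

\begin{lem}[see \cite{BS85}] \label{displace}
If $K \leq \PLoI$ and $X \subseteq \supt K$ is compact, then $Xg \cap X = \emptyset$ for some $g \in K$.
\end{lem}

\begin{proof}
We may assume that $X$ is a union of compact intervals $X_0,\ldots,X_m$ lying in distinct orbitals, and we argue by induction on $m$.
Choose $h \in K$ with $X_m < X_m h$; this settles the case $m=0$.
If $m>0$, choose $g \in K$ which, for each $i<m$, moves the convex hull of $X_i \cup X_i h \cup X_i h^{-1}$ off itself.
Both $g$ and $hgh$ move $X_i$ off itself for $i<m$.
If $g$ does not move $X_m$ off itself, then $(\max X_m)g \geq \min X_m$.
Hence $X_m hg > \min X_m$ and $X_m hgh > X_m$.
\end{proof}

\begin{prop}[\cite{BS01}] \label{cyclic}
If $h \in \PLoI$ has exactly one orbital $J$, then the centralizer of $h$ among the elements of $\PLoI$ supported in $J$ is cyclic.
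\end{prop}

For a finite binary word $u$, the \emph{cylinder} of length $|u|$ determined by $u$ is $\{uz \mid z \in \Cantor\}$.
Thompson's group $V$ consists of the homeomorphisms of $\Cantor$ which, on each member of some partition of $\Cantor$ into cylinders, act by a prefix replacement $uz \mapsto vz$.
It contains $F$; see \cite{CFP}.
The germ of an element of $V$ at a fixed point is determined by $|v|-|u|$, so the group of germs at any point is abelian.
We need the description of a single element which comes from revealing pairs.

\begin{prop}[{\cite[\S 10]{BrinnV}; see also \cite{BSD}}] \label{reveal}
For each $f \in V$ there are $m \geq 1$, a clopen $f$-invariant set $E(f)$, and a finite $f$-invariant set $P(f) \subseteq E(f)$ such that:
\begin{enumerate}
\item $f^m$ is the identity outside $E(f)$, and all but finitely many points of $E(f)$ have infinite $f$-orbits;
\item each point of $P(f)$ has the form $uvvv\cdots$, where $v$ is nonempty and $(uz)f^m = uvz$ for all $z \in \Cantor$;
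\item if $x$ has an infinite $f$-orbit, then $xf^{mn}$ converges to a point of $P(f)$ as $n \to \infty$.
\end{enumerate}
\end{prop}

Thus $E(f)$ is the closure of the set of points with infinite orbits, and $P(f)$ is the set of limit points of their forward orbits.
In particular $E(f^g) = E(f)g$ and $P(f^g) = P(f)g$.
By compactness, if $X$ is a compact set of points with infinite orbits and $O$ is a neighborhood of $P(f)$, then $Xf^n \subseteq O$ for all large $n$.
The next observation is of the kind used in \cite{BSD}.

\begin{lem} \label{Vcent}
If $z_0,z_1 \in V$ commute with $f \in V$ and $e := |P(f)|!$, then $[z_0^e,z_1^e]$ is the identity on $E(f)$.
\end{lem}

\begin{proof}
Each $z_i$ permutes $P(f)$, so $z_i^e$ fixes it pointwise.
Hence $w := [z_0^e,z_1^e]$ is the identity near $P(f)$.
If $x$ has an infinite $f$-orbit and $n$ is large, then $xwf^n = xf^n w = xf^n$, so $xw=x$.
Such points $x$ are dense in $E(f)$.
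\end{proof}

\section{Exchange obstructions yield minimal actions}
\label{minimal:sec}

For the next two lemmas, let $T$ be a minimal exchange of $D = [s_0,s_r)$ defined by $(g_i \mid i<r)$.
Observe that $T$ has no periodic points and that $T^{-1}$ is a minimal exchange defined by the inverses of the $g_i$.
The first lemma is standard for isometric exchanges, and the usual proof applies.

\begin{lem} \label{return}
For each nonempty open interval $U \subseteq D$ there is an $n_0$ such that every $y \in D$ satisfies $yT^n \in U$ for some $0 \leq n \leq n_0$.
\end{lem}

\begin{proof}
Since orbits are dense, no set with nonempty interior has pairwise disjoint iterates.
Fix $u<v$ in $U$.
For each $z \in \{s_0,\ldots,s_{r-1},u,v\}$, mark the first of the points $z,zT^{-1},zT^{-2},\ldots$ which lies in $(u,v)$, if there is one.
The marked points cut $[u,v)$ into finitely many half-open intervals $U_j$.
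Let $n_j \geq 1$ be least such that the image of the interior of $U_j$ under $T^{n_j}$ meets $(u,v)$.

No marked point is interior to $U_j$.
It follows inductively that $T^n$ is continuous and increasing on $U_j$ for $n \leq n_j$.
It also follows that neither $u$ nor $v$ is interior to $U_jT^{n_j}$, so $U_j T^{n_j} \subseteq [u,v)$.
Thus $X := \bigcup \{U_j T^n \mid 0 \leq n<n_j\}$ is a finite union of half-open intervals with $XT \subseteq X$.
The set $X \setminus XT$ is also such a union and has pairwise disjoint iterates, so it is empty.
Now $D \setminus X$ is an invariant finite union of half-open intervals, so it is empty by minimality.
Take $n_0 := \max_j n_j$.
\end{proof}

\begin{lem} \label{minimal}
The interval $D$ lies in an orbital $J$ of $H := \gen{g_i \mid i<r}$, and $H$ acts minimally on $J$.
\end{lem}

\begin{proof}
Since $T$ has no fixed points, $D$ lies in an orbital $J$.
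Let $O$ be the component of $(s_0,s_r)H$ which contains $(s_0,s_r)$.
Each $Og_i$ meets $O$ and so equals $O$.
Hence the endpoints of $O$ are fixed by $H$, and $O=J$.
Every $H$-orbit in $J$ therefore meets $D$ and contains a $T$-orbit.
Its closure contains $D$ and is $H$-invariant, so it contains $J$.
\end{proof}

The next lemma is a piecewise linear form of the known fact that a minimal action on the line with a nontrivial compactly supported element is proximal; see \cite{BMRT}.

\begin{lem} \label{proximal}
Suppose that $H \leq \PLoI$ acts minimally on its orbital $J$.
\begin{enumerate}
\item For some $h \in H$, the set $\supt(h) \cap J$ is nonempty and has closure contained in $J$.
\item If $X \subseteq J$ is a compact interval and $U \subseteq J$ is nonempty and open, then some $f \in H$ satisfies $Xf \subseteq U$ and has all slopes less than $1$ on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
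Suppose that the restriction of $H$ to $J$ is abelian.
The fixed set of each element is then invariant, so each nontrivial restriction has $J$ as its only orbital.
By Proposition \ref{cyclic} the restriction of $H$ is cyclic, which contradicts minimality.
Hence some commutator $h$ is nontrivial on $J$, and (1) follows from Lemma \ref{germ}.

Let $(u,v) \subseteq J$ be an orbital of $h$.
Inverting $h$ if necessary, assume that it moves the points of $(u,v)$ toward $u$.
Call a compact subinterval of $J$ \emph{compressible} if $H$ can move it into every nonempty open subset of $J$.
Since the orbit of $u$ is dense, each compact subinterval of $(u,v)$ is compressible.
By minimality, every point of $J$ has a compressible neighborhood.
Define
$$
\theta(y) := \sup \{y' > y \mid [y,y'] \textrm{ is compressible}\}.
$$
This function is nondecreasing, commutes with $H$, and satisfies $\theta(y)>y$.

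Suppose that $\theta$ maps $J$ into $J$, and let $y_0 := \inf(\supt(h) \cap J)$.
The increasing sequence $\theta^n(y_0)$ has no limit in $J$, because such a limit would have a compressible neighborhood.
So for some $n$, the map $\theta^n$ sends all of $\supt(h) \cap J$ to fixed points of $h$.
It also sends fixed points of $h$ to fixed points of $h$.
Its range is thus an invariant set which misses $\supt(h)$, contradicting minimality.

Therefore $\theta$ takes the value $\sup J$ at some point.
By equivariance and monotonicity it does so at every point, and all compact subintervals of $J$ are compressible.
Choose $\epsilon>0$ such that $h$ is affine on $[u,u+\epsilon]$, and choose $h_0,h_1 \in H$ with $Xh_0 \subseteq (u,u+\epsilon)$ and $uh_1 \in U$.
Then $f := h_0 h^n h_1$ satisfies (2) for large $n$.
\end{proof}

\section{Localizing an embedding into $V$}
\label{local:sec}

In this section we prove Theorem \ref{local}.
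Fix $H$, $J$ and the action of $H$ on $\Cantor$ as in its statement.
The notation $\supt$ will always refer to the action on $I$.

A \emph{local family} is a family of subgroups $K_U \leq H$, indexed by the nonempty open intervals $U \subseteq J$, which increases with $U$ and satisfies $\emptyset \ne \supt K_U \cap J \subseteq U$.
By Lemma \ref{proximal}, the groups
$$
H_U := \{h \in H \mid \supt(h) \cap J \subseteq U\}
$$
form a local family.

\begin{lem} \label{family}
If $(K_U)$ is a local family and $e \geq 1$, then each $K_U$ contains elements $z_0,z_1$ such that $[z_0^e,z_1^e]$ is nontrivial on $J$.
In particular $(K_U')$ is a local family.
\end{lem}

\begin{proof}
Take $z_0 \in K_U$ which is nontrivial on $J$.
Then $z_0^e$ moves some open interval $U_1 \subseteq U$ off itself.
Any $z_1 \in K_{U_1}$ which is nontrivial on $J$ will do.
\end{proof}

If $U_0$ and $U_1$ are disjoint, then $H_{U_0}$ and $H_{U_1}$ commute on $J$, but they need not commute on the other orbitals of $H$.
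Our first task is to repair this.
The commutator trick at the end of the proof is borrowed from \cite[\S 5]{HM}.

\begin{prop} \label{lift}
There is a local family $(R_U)$ such that $R_{Uh} = (R_U)^h$ for all $h \in H$, and such that $R_{U_0}$ commutes with $R_{U_1}$ whenever $U_0 \cap U_1 = \emptyset$.
\end{prop}

\begin{proof}
Let $N$ be the kernel of the action of $H$ on $J$, and let $\Lambda \subseteq I$ be the set of points fixed by $N$.
This set is closed and $H$-invariant, and it contains $J$.
We refer to the components of $I \setminus \Lambda$ as \emph{gaps}.
They are the orbitals of $N$ and are permuted by $H$.

\begin{claim} \label{fixes}
If $U_0 \cap U_1 = \emptyset$, then $H_{U_0}'$ fixes every point of $\Lambda \cap \supt H_{U_1}$.
\end{claim}

\begin{proof}
Let $a \in H_{U_1}$, let $y \in \Lambda \cap \supt(a)$, and let $O$ be the orbital of $a$ containing $y$.
If $z \in H_{U_0}$, then $[a,z] \in N$, so $a$ and $z$ commute on $\Lambda$.
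The endpoints of $O$ are the limits of $ya^{\pm n}$, so $z$ maps them to the endpoints of the orbital of $a$ containing $yz$.
Thus $z$ permutes the finitely many orbitals of $a$ which meet $\Lambda$.
Since $z$ is increasing, $Oz=O$.
Now let $w \in H_{U_0}'$.
By Lemma \ref{germ}, for large $n$ we have $ywa^n = ya^n w = ya^n$, and so $yw=y$.
\end{proof}

Let $\Sigma_U$ be the union of $\Lambda \cap \supt H_U'$ and all gaps whose left endpoint lies in $\supt H_U'$.
These sets increase with $U$, and they satisfy $\Sigma_{Uh} = \Sigma_U h$ and $\Sigma_U \cap J \subseteq U$.
By Claim \ref{fixes}, $\Sigma_{U_0}$ and $\Sigma_{U_1}$ are disjoint when $U_0$ and $U_1$ are.
Define
$$
R_U := \{h \in H \mid \supt(h) \subseteq \Sigma_U\}.
$$
It remains only to show that $R_U$ acts nontrivially on $J$.

By Lemma \ref{family} there are $a,b \in H_U''$ which do not commute on $J$.
The group $H_U'$ fixes $\Lambda \setminus \Sigma_U$ pointwise and preserves each gap outside $\Sigma_U$.
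By Lemma \ref{germ}, the set $X := (\supt(a) \cup \supt(b)) \setminus \Sigma_U$ is therefore a finite union of intervals, each with closure inside a gap.
Lemma \ref{displace} provides $g \in N$ with $Xg \cap X = \emptyset$.
The elements $a$, $b$ and $g$ all preserve $\Sigma_U$, and outside $\Sigma_U$ the supports of $a$ and $b^g$ are disjoint.
Hence $[a,b^g] \in R_U$.
On $J$ this element agrees with $[a,b]$, which is nontrivial.
\end{proof}

Next we match an interval in $J$ with a clopen set in $\Cantor$.
The statement is modelled on the criterion for semiconjugacy in \cite[\S 5]{HM}.

\begin{prop} \label{pair}
There are nonempty open intervals $B \subseteq A$ with $\overline{A} \subseteq J$ and a nonempty clopen set $W \subseteq \Cantor$ such that for all $g,h \in H$:
\begin{enumerate}
\item if $Ag \cap Ah = \emptyset$, then $Wg \cap Wh = \emptyset$;
\item if $Ag \subseteq Bh$, then $Wg \subseteq Wh$.
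\end{enumerate}
\end{prop}

\begin{proof}
Let $A$ be any nonempty open interval with closure in $J$, and take $a_0 \in R_A$ which is nontrivial on $J$.
Choose an open interval $A_1 \subseteq A$ whose translates $A_1 a_0^n$ $(n \in \Z)$ are pairwise disjoint, and set $e := |P(a_0)|!$.
By Lemma \ref{family} there are $z_0,z_1 \in R_{A_1}$ such that $a_1 := [z_0^e,z_1^e]$ is nontrivial on $J$.
Choose an open interval $B \subseteq A_1$ whose translates $Ba_1^n$ $(n \in \Z)$ are pairwise disjoint, and define
$$
W := E(a_0) \cap E(a_1).
$$
If $W$ were empty, then for some $m \geq 1$ the elements $a_0^m$ and $a_1^m$ would move disjoint subsets of $\Cantor$.
As the action on $\Cantor$ is faithful, they would commute.
This is impossible, since on $J$ the element $a_1^m$ is nontrivial and supported in $A_1$, which $a_0^m$ moves off itself.

It suffices to check (1) and (2) when $h$ is the identity.
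If $Ag \cap A = \emptyset$, then $z_0^g$ and $z_1^g$ lie in $R_{A_1 g}$ and so commute with $a_0$.
By Lemma \ref{Vcent}, $a_1^g$ is the identity on the open set $E(a_0)$.
Hence $E(a_1)g = E(a_1^g)$ is disjoint from $E(a_0)$, which proves (1).

If $Ag \subseteq B$, then for $i \in \{0,1\}$ the intervals $Aga_i^n$ $(n \in \Z)$ are pairwise disjoint.
By (1), so are the sets $Wga_i^n$.
Every point of $Wg$ thus has an infinite orbit under both $a_0$ and $a_1$, and therefore $Wg \subseteq W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
With $A$, $B$ and $W$ as in Proposition \ref{pair}, define
$$
\Phi(y) := \bigcap \{Wh \mid h \in H \textrm{ and } y \in Bh\}.
$$
By minimality, at least one $h$ occurs in this intersection.
If $y \in Bh_i$ for $i<n$, then by Lemma \ref{proximal} some $Ag$ is contained in every $Bh_i$, so that $Wg$ is contained in every $Wh_i$.
By compactness, $\Phi(y)$ is nonempty.
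Conclusion (1) is clear.
If $x \notin \Phi(y)$, then $(y,x)$ lies in some open set $Bh \times (\Cantor \setminus Wh)$, and no pair $(y',x')$ in this set has $x' \in \Phi(y')$.
This gives (2).

Let $Y_0$ consist of those $y \in J$ such that for every $\epsilon>0$ there is an $h \in H$ with $y \in Bh$ and $Ah$ of length less than $\epsilon$.
By Lemma \ref{proximal}, $Y_0$ is a dense $G_\delta$ set.
By Proposition \ref{pair}(1), the sets $\Phi(y)$ $(y \in Y_0)$ are pairwise disjoint.

To bound their size, choose $f \in H$ which maps $\overline{A}$ into $B$ with all slopes less than $1$.
The intervals $\overline{A}f^n$ shrink to a point $y_*$.
The clopen sets $W_n := Wf^n$ decrease by Proposition \ref{pair}(2); let $W_\infty$ be their intersection.
The compact set $W_0 \setminus W_1$ has pairwise disjoint iterates under $f$, and
$$
W_n \setminus W_\infty = \bigcup_{j \geq n} (W_0 \setminus W_1) f^j .
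$$
So by Proposition \ref{reveal}, every neighborhood of $P(f)$ contains $W_n \setminus W_\infty$ for all large $n$.
Set $k := |P(f)|$ and $Y_1 := Y_0 \setminus y_* H$.

If $y \in Y_1$ and $h \in H$, then $\Phi(y)$ misses $W_\infty h$.
To see this, choose $g$ with $y \in Bg$ and $y_* h \notin \overline{A}g$.
For large $n$ the intervals $Ag$ and $Af^n h$ are disjoint, and hence so are $Wg$ and $W_n h$.

Now fix $l \geq 1$ and a nonempty open $U \subseteq J$.
Choose $h$ with $Ah \subseteq U$.
Then choose $n$ so that $(W_n \setminus W_\infty)h$ is covered by the cylinders of length $l$ which meet $P(f)h$.
If $y \in Y_1$ lies in the open set $Bf^n h \subseteq U$, then $\Phi(y) \subseteq (W_n \setminus W_\infty)h$, so $\Phi(y)$ meets at most $k$ cylinders of length $l$.
Since $U$ and $l$ were arbitrary, $|\Phi(y)| \leq k$ for comeagerly many $y \in Y_1$.

Finally, by disjointness, only countably many $\Phi(y)$ with $y \in Y_1$ contain an eventually periodic sequence.
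Discard these $y$ and let $Y$ be the intersection of the $H$-translates of the comeager set that remains.
\end{proof}

\section{Groups with exchange obstructions do not embed into $V$}
\label{main:sec}

We now prove Theorem \ref{main}.
Let $T$ be a minimal exchange of $D=[s_0,s_r)$ defined by $(g_i \mid i<r)$, and suppose for contradiction that $H := \gen{g_i \mid i<r}$ embeds into $V$.
Let $J$ be given by Lemma \ref{minimal}, and let $\Phi$, $Y$ and $k$ be given by Theorem \ref{local}.
We are free to remove from $Y$ all $H$-translates of any meager set, and we begin by removing the orbits of the $s_i$.
Set
$$
Z := \bigcup \{\Phi(y) \mid y \in Y \cap D\}.
$$
Define $S : Z \to Z$ by $xS := xg_i$ when $x \in \Phi(y)$ and $y \in Y \cap [s_i,s_{i+1})$.
Since $S$ maps $\Phi(y)$ onto $\Phi(yT)$, it is a bijection without periodic points.

Fix an open interval $A$ with $\overline{A} \subseteq D$.
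By Lemma \ref{proximal} there are $f_0,f_1 \in H$ such that $Af_0$ and $Af_1$ are disjoint subsets of $A$.
Fix $c \geq 1$ so that each of $f_0$, $f_1$ and $g_i^{\pm 1}$ $(i<r)$ acts on $\Cantor$ by prefix replacements involving words of length at most $c$.

Write $x^{(m)}$ for $x \in \Cantor$ with its first $m$ digits deleted.
If $z \in \Cantor$ is not eventually periodic, let
$$
\Delta(z) := \{uz \mid u \textrm{ is a finite word}\}.
$$
Each $x \in \Delta(z)$ determines its word $u$, and we set $|x|_z := |u|$.
For $x,x' \in \Delta(z)$, the number $\delta(x,x') := |x'|_z - |x|_z$ does not depend on $z$; it is the discrepancy of \cite{HSZ}.
Call $x \in Z \cap \Delta(z)$ an \emph{entrance} of $\Delta(z)$ if $xS^{-1} \notin \Delta(z)$.
An entrance satisfies $|x|_z < c$, so
\begin{equation} \label{entrance}
\Delta(z) \textrm{ has fewer than } 2^c \textrm{ entrances.}
\end{equation}

Say that $x \in Z$ is \emph{$m$-confined} if $xS^n \in \Delta(x^{(m)})$ for all $n \geq 0$, and \emph{confined} if it is $m$-confined for some $m$.
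An $m$-confined point is $m'$-confined for all $m' \geq m$.
A point is confined exactly when its forward orbit lies in some $\Delta(z)$, so the set of confined points is invariant under $S^{\pm 1}$.
Moreover, if $m \geq c$ and $xS$ is $m$-confined, then $x$ is $(m+c)$-confined.

\begin{claim} \label{closed}
Suppose that $y_j \to y$ in $Y \cap D$, that $x_j \in \Phi(y_j)$ is $m$-confined for each $j$, and that $x_j \to x$.
Then $x \in \Phi(y)$ and $x$ is $m$-confined.
\end{claim}

\begin{proof}
We have $x \in \Phi(y)$ by Theorem \ref{local}(2).
Fix $n \geq 0$.
The orbit of $y$ avoids the $s_i$, so near $y$ the map $T^n$ is given by a single product $h$ of the $g_i$.
Thus $xS^n = xh$, and $x_j S^n = x_j h$ for large $j$.
Near $x$, the element $h$ acts by a replacement $uz \mapsto vz$ with $|u| \geq m$.
If $z$ is not eventually periodic, then $vz \in \Delta((uz)^{(m)})$ if and only if $v$ ends with the last $|u|-m$ letters of $u$.
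This condition does not involve $z$, so it passes from the $x_j$ to $x$.
\end{proof}

\begin{claim} \label{meager}
The set of $y \in Y \cap D$ such that $\Phi(y)$ contains a confined point is meager.
\end{claim}

\begin{proof}
Suppose not, and let $j \leq k$ be largest such that $\Phi(y)$ contains at least $j$ confined points for a nonmeager set of $y \in Y \cap D$.
Shrinking $Y$, we may assume that it never contains more than $j$.
Let $Y_m$ be the set of $y \in Y \cap D$ such that $\Phi(y)$ contains $j$ points which are $m$-confined and lie in distinct cylinders of length $m$.
By Claim \ref{closed} and compactness of $\Cantor$, the set $Y_m$ is relatively closed in $Y \cap D$.
Some $Y_m$ with $m \geq c$ is nonmeager, and so contains $Y \cap U$ for a nonempty open interval $U \subseteq D$.

Let $n_0$ be given by Lemma \ref{return} for $U$, and set $m_0 := m + cn_0$.
For every $y \in Y \cap D$, the set $\Phi(y)$ contains $j$ points which are $m_0$-confined.
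Thus the set $Z_+$ of confined points meets each such $\Phi(y)$, and all of its elements are $m_0$-confined.

We next show that $S$ lengthens the points of $Z_+$ at a linear rate.
If $x \in Z_+$, then $\delta(x,xS^n) \geq -m_0$ for all $n \geq 0$.
Set $L := 2^{2m_0+1}$.
There are fewer than $L$ words of length at most $2m_0$, and the points $xS^n$ are distinct elements of $\Delta(x^{(m_0)})$.
So $\delta(x,xS^n) > m_0$ for some $n \leq L$.
Since $xS^n$ is also in $Z_+$, it follows that $\delta(x,xS^L) \geq 1$.
Therefore
\begin{equation} \label{drift}
\delta(x,xS^n) \geq \lfloor n/L \rfloor - m_0 \qquad \textrm{for all } x \in Z_+ \textrm{ and } n \geq 0.
\end{equation}

Let $x \in Z_+ \cap \Delta(z)$ with $|x|_z \leq l$.
Applying (\ref{drift}) to the points $xS^{-n}$ shows that the backward orbit of $x$ leaves $\Delta(z)$.
So $x = x_0 S^n$ for some entrance $x_0 \in Z_+$ of $\Delta(z)$ and some $n \geq 0$, and (\ref{drift}) gives $n < L(l+m_0+1)$.
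By (\ref{entrance}), for all $z$ and $l$,
\begin{equation} \label{linear}
\big|\{x \in Z_+ \cap \Delta(z) \mid |x|_z \leq l\}\big| \leq 2^c L (l+m_0+1).
\end{equation}

Now fix $y \in Y \cap A$ and $n \geq 1$.
As $w$ ranges over the $2^n$ positive words of length $n$ in $f_0$ and $f_1$, the points $yw$ are distinct elements of $Y \cap A$.
Each $\Phi(yw) = \Phi(y)w$ contains a point of $Z_+$.
This point has the form $xw$ with $x \in \Phi(y)$, and by the choice of $c$ it equals $ux^{(cn)}$ for a word $u$ of length at most $2cn$.
Different words $w$ give different points, since the sets $\Phi(yw)$ are disjoint.
There are at most $k$ possibilities for $x$, so (\ref{linear}) yields
$$
2^n \leq k\, 2^c L (2cn+m_0+1).
$$
This is false for large $n$.
\end{proof}

Claim \ref{meager} applies equally to $T^{-1}$ and $S^{-1}$.
After shrinking $Y$ again, we may therefore assume that no forward or backward $S$-orbit is contained in a set $\Delta(z)$.
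Each point of $Z \cap \Delta(z)$ then lies on a finite orbit segment which starts at an entrance and continues until it first leaves $\Delta(z)$.
By (\ref{entrance}), $Z \cap \Delta(z)$ is finite for every $z$ which is not eventually periodic.

On the other hand, take $y \in Y \cap Af_1$ and $x \in \Phi(y)$.
Since $y \in A \setminus Af_0$, the points $yf_0^n$ $(n \geq 0)$ are distinct elements of $Y \cap A$.
Hence the points $xf_0^n$ $(n \geq 0)$ are distinct elements of $Z$.
By Proposition \ref{reveal}, there are words $u$ and $v$, with $v$ nonempty, and a $z \in \Cantor$ such that $uz, uvz, uvvz, \ldots$ are all among them.
In particular $z$ is not eventually periodic and $Z \cap \Delta(z)$ is infinite.
This contradiction completes the proof of Theorem \ref{main}. \qed

\section{An elementary amenable example}
\label{example:sec}

It remains to prove Theorem \ref{example}, from which Corollary \ref{false} is immediate.
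For convenience we replace $I$ by $[-2,2]$.
Set
$$
\lambda := \sqrt{2}+1, \qquad \kappa := \lambda^{-1} = \sqrt{2}-1, \qquad p := -1/\sqrt{2},
$$
and note that $\lambda^2(1+p) = 1-p$.
Let $a$ and $b$ be the identity outside $[-1,1]$, and define them on $[-1,1]$ by
$$
ya :=
\begin{cases}
\lambda y + \sqrt{2} & \textrm{if } -1 \leq y \leq -\kappa, \\
\kappa (y + \sqrt{2}) & \textrm{if } -\kappa \leq y \leq 1,
\end{cases}
$$
$$
yb :=
\begin{cases}
\lambda^2 (y-p) - p & \textrm{if } -1 \leq y \leq p, \\
\kappa^2 (y-p) - p & \textrm{if } p \leq y \leq 1.
\end{cases}
$$
Let $c$ be the homeomorphism of $[-2,2]$ which is affine on $[-2,-1]$ and on $[1,2]$ and satisfies
$$
yc := \kappa^2 (y-p) + p \qquad \textrm{if } -1 \leq y \leq 1.
$$
Our group is $G := \gen{a,b,c}$.

The interval $M := (-1,1)c$ equals $(3\sqrt{2}-5,\,-\kappa)$.
Since $a$ maps the left endpoint of $M$ to its right endpoint, the intervals $Ma^n$ $(n \in \Z)$ are pairwise disjoint.
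Thus $a$ and $c$ are arranged like the generators of the Brin--Navas group \cite{BrinEG,Navas}.
The third generator is tied to them by the following relation.

\begin{lem} \label{relation}
$b = b^c a^2$.
\end{lem}

\begin{proof}
Within $(-1,1)$, the map $a^2$ has slope $\lambda^2$ to the left of $M$, slope $1$ on $M$, and slope $\kappa^2$ to the right of $M$.
The map $b^c$ is supported on $M$, where its slope is $\lambda^2$ to the left of $pc=p$ and $\kappa^2$ to the right of $p$.
So $b^c a^2$ has slope $\lambda^2$ on $(-1,p)$ and slope $\kappa^2$ on $(p,1)$, and it is the identity elsewhere.
These properties characterize $b$.
\end{proof}

\begin{prop} \label{solvable}
$G$ has a locally solvable normal subgroup with cyclic quotient.
\end{prop}

\begin{proof}
For $j \in \Z$ set $a_j := a^{c^j}$ and $b_j := b^{c^j}$, and let $N$ be the group which these elements generate.
Then $N$ is normal in $G$, and $G/N$ is generated by the image of $c$.
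Any finitely generated subgroup of $N$ is conjugate by a power of $c$ into $\gen{a_j,b_j \mid 0 \leq j \leq n}$ for some $n$.
By Lemma \ref{relation}, $b_j = b_{j+1}a_j^2$.
So this last group is contained in $K_0$, where
$$
K_j := \gen{a_j,\ldots,a_n,b_{n+1}} \qquad (0 \leq j \leq n+1).
$$
The group $K_{n+1}$ is cyclic.
If $j \leq n$, then $K_{j+1}$ is supported in $Mc^j$, whose translates by the powers of $a_j$ are pairwise disjoint.
Hence $K_j$ is an extension of a direct sum of copies of $K_{j+1}$ by a cyclic group.
By downward induction, $K_0$ is solvable.
\end{proof}

\begin{prop} \label{rotation}
The elements
$$
g_0 := cb, \qquad g_1 := c^{-1}b, \qquad g_2 := a g_0^{-1} a, \qquad g_3 := a g_1^{-1} a
$$
form an exchange obstruction.
\end{prop}

\begin{proof}
We use the points $-1 < p < -\kappa < 1+p < 1$.
If $-1 \leq y \leq p$, then $yc \in [-1,p]$, and
$$
yg_0 = \lambda^2 \kappa^2 (y-p) - p = y + \sqrt{2}.
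$$
If $p \leq y \leq -\kappa$, then $yc^{-1} = \lambda^2(y-p)+p \in [p,1]$, and
$$
yg_1 = \kappa^2 \lambda^2 (y-p) - p = y + \sqrt{2}.
$$
Thus $g_0^{-1}$ on $[\kappa,-p]$ and $g_1^{-1}$ on $[-p,1]$ are both translation by $-\sqrt{2}$, and both take values in $[-1,-\kappa]$.
The element $a$ maps $[-\kappa,1+p]$ onto $[\kappa,-p]$ and $[1+p,1]$ onto $[-p,1]$.
So $g_2$ on $[-\kappa,1+p]$ and $g_3$ on $[1+p,1]$ are both given by
$$
y \mapsto \lambda\big(\kappa(y+\sqrt{2}) - \sqrt{2}\big) + \sqrt{2} = y + \sqrt{2} - 2.
$$
The resulting exchange of $[-1,1)$ is addition of $\sqrt{2}$ modulo $2$.
This is an irrational rotation, so it is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The first assertion is Propositions \ref{solvable} and \ref{rotation}, and it implies that $G$ is elementary amenable.
Since $G'$ is locally solvable while $F'$ contains a copy of the finitely generated nonsolvable group $F$ (see \cite{CFP}), $F$ does not embed into $G$.
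By \cite[Theorem 4]{HM}, the group generated by any $F$-obstruction contains a copy of $F$, so $G$ contains no $F$-obstruction.
By Theorem \ref{main}, $G$ does not embed into $V$.
\end{proof}

\begin{rem}
The exchange in Proposition \ref{rotation} is an ordinary circle rotation, yet it does not come from an $F$-obstruction in $G$.
The elements $g_0$ and $g_1$ each realize the rotation on only one side of $p$, and by Theorem \ref{example} there is no way to assemble a minimal circle map from a pair of elements as in \cite{HM}.
The idea of following a rotation by holonomy which changes slope at a periodic point was suggested by Fried's surgery on Anosov flows \cite{Fried}, though none of that theory is needed here.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BHM}
J. Belk, J. Hyde, and J. Tatch Moore,
\emph{A piecewise linear homeomorphism of the circle preserving rational points and periodic under renormalization},
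arXiv:2211.05825.

\bibitem{BBM}
C. Bleak, M. G. Brin, and J. Tatch Moore,
\emph{Complexity among the finitely generated subgroups of Thompson's group},
J. Comb. Algebra \textbf{5} (2021), 1--58.

\bibitem{BSD}
C. Bleak and O. Salazar-D\'iaz,
\emph{Free products in R. Thompson's group $V$},
Trans. Amer. Math. Soc. \textbf{365} (2013), 5967--5997.

\bibitem{BDPR}
C. Bodart, D. D'Angeli, D. Perego, and E. Rodaro,
\emph{A graph-theoretical characterisation of subgroups of Thompson's group $V$},
arXiv:2608.02111.

\bibitem{ubiquity}
M. G. Brin,
\emph{The ubiquity of Thompson's group $F$ in groups of piecewise linear homeomorphisms of the unit interval},
J. London Math. Soc. (2) \textbf{60} (1999), 449--460.

\bibitem{BrinnV}
M. G. Brin,
\emph{Higher dimensional Thompson groups},
Geom. Dedicata \textbf{108} (2004), 163--192.

\bibitem{BrinEG}
M. G. Brin,
\emph{Elementary amenable subgroups of R. Thompson's group $F$},
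Internat. J. Algebra Comput. \textbf{15} (2005), 619--642.

\bibitem{BS85}
M. G. Brin and C. C. Squier,
\emph{Groups of piecewise linear homeomorphisms of the real line},
Invent. Math. \textbf{79} (1985), 485--498.

\bibitem{BS01}
M. G. Brin and C. C. Squier,
\emph{Presentations, conjugacy, roots, and centralizers in groups of piecewise linear homeomorphisms of the real line},
Comm. Algebra \textbf{29} (2001), 4557--4596.

\bibitem{BMRT}
J. Brum, N. Matte Bon, C. Rivas, and M. Triestino,
\emph{Locally moving groups and laminar actions on the line},
arXiv:2104.14678.

\bibitem{CFP}
J. W. Cannon, W. J. Floyd, and W. R. Parry,
\emph{Introductory notes on Richard Thompson's groups},
Enseign. Math. (2) \textbf{42} (1996), 215--256.

\bibitem{Fried}
D. Fried,
\emph{Transitive Anosov flows and pseudo-Anosov maps},
Topology \textbf{22} (1983), 299--303.

\bibitem{Herman}
M. R. Herman,
\emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations},
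Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{49} (1979), 5--233.

\bibitem{HM}
J. Hyde and J. Tatch Moore,
\emph{Subgroups of $\mathrm{PL}_+ I$ which do not embed into Thompson's group $F$},
Groups Geom. Dyn. \textbf{17} (2023), 533--554.
Numbering follows arXiv:2103.14911.

\bibitem{HSZ}
J. Hyde, R. Skipper, and M. C. B. Zaremsky,
\emph{Action graphs, semiconjugacy, and non-embedding in Thompson's group $V$},
arXiv:2605.20564.

\bibitem{Jaspars}
H. Jaspars,
\emph{On context-free subgroups and R. Thompson's group $V$},
arXiv:2608.01168.

\bibitem{Lodha}
Y. Lodha,
\emph{Coherent actions by homeomorphisms on the real line or an interval},
Israel J. Math. \textbf{235} (2020), 183--212.

\bibitem{Navas}
A. Navas,
\emph{Quelques groupes moyennables de diff\'eomorphismes de l'intervalle},
Bol. Soc. Mat. Mexicana (3) \textbf{10} (2004), 219--244.

\end{thebibliography}

\end{document}
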